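# Tight Bounds on Approximating the Copeland Winner with Voting Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting tree is a knockout bracket on $n$ teams, fixed in advance, in which a team may be entered many times. No voting tree always selects a Copeland winner, that is, a team with the most wins in the underlying round-robin tournament. Fischer, Procaccia and Samorodnitsky asked what fraction of the maximum score a tree can guarantee. They proved asymptotic upper bounds of $3/4$ for a single tree and $5/6$ for a distribution over trees. The best earlier guarantee known to us, in either model, is $2/3$ and is due to Horan.

Our main result settles the deterministic question: the optimal constant is $3/4$. The optimal tree is explicit and can be played as a schedule of polynomially many matches. The proof has parallels with the first-step analysis and the treatment of Sybils that Dinev and Weinberg developed for Randomized Death Match.

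For distributions over trees, we place the optimal ratio asymptotically between $25/31>0.806$ and $220/267<0.824$. Hence randomization strictly helps, and the bound $5/6$ is not tight.

## 1 Introduction

Suppose that $n$ teams compete for one title, and that the organizer must publish the bracket before any result is known. The bracket is a binary tree whose leaves are labeled by teams, with repetitions allowed. Each internal node is a match between the winners of its two children, decided by a fixed round-robin tournament. Such a bracket is called a *voting tree*. The same object describes a committee that chooses among proposals by a fixed agenda of majority votes.

A natural measure of a team's quality is its *score*, the number of teams it beats. Moulin [Mou86] showed that for $n\ge 8$ no voting tree always selects a team of maximum score. Fischer, Procaccia and Samorodnitsky [FPS11] therefore asked for the largest $\rho$ such that some tree, on every tournament, selects a team with at least $\rho$ times the maximum score. They asked the same question for the expected score under a distribution over trees, and left a gap in both models. We close the first gap and narrow the second from both sides.

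### 1.1 Our Results

**Informal Theorem 1.1** (See Theorem 4.1). *For every $n$, an explicit voting tree always selects a team with at least $3/4$ of the maximum score. No larger constant is possible.*

The impossibility is from [FPS11], and the tree is new. It may have exponentially many leaves. However, it has only polynomially many distinct subtrees, and these can be listed in polynomial time.

**Informal Theorem 1.2** (See Theorems 5.1 and 5.5). *Up to $O(1/n)$, some distribution over voting trees achieves ratio $25/31$, and none exceeds $220/267$.*

| Model | Previous range | This paper |
|---|---|---|
| One tree | $[2/3,\ 3/4]$ | exactly $3/4$ |
| Distribution over trees | $[2/3,\ 5/6]$ | $[25/31,\ 220/267]$ |

We do not determine the exact randomized constant.

### 1.2 Technical Highlight

Two ideas in our proof have counterparts in the study of Randomized Death Match by Dinev and Weinberg [DW22]. One is *first-step analysis*: view the first step of a rule as producing a smaller tournament, and bound the worst case inductively. The other is that matches among *Sybils* (teams that look identical to everyone else) do not affect whether a Sybil wins.

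For voting trees the two ideas fit together. A tree must commit to a class of Sybils without seeing inside it, and this is essentially its only limitation. We therefore take the first step to be the choice of a class, rather than the first match.

As in [DW22], the analysis splits according to the number of losses to outsiders. If every class loses to at least a third of the field, an averaging bound suffices. Otherwise, that bound can fail only when a single class is far ahead of the others, and then we can safely recurse into that class.

To carry out the first step with few matches, we locate a $3$-cycle obliviously and run Boolean circuits on it. We then regard the tournament as a finite automaton and simulate an algorithm that learns it.

### 1.3 Related Work

A balanced bracket guarantees score $\lfloor\log_2 n\rfloor$. Besides their upper bounds, [FPS11] gave a distribution over polynomial-size trees with ratio $1/2-O(1/n)$. Iglesias, Ince and Loh [IIL14] built a single tree that guarantees score $\Omega(\sqrt n)$. They also showed that trees can do arithmetic on a $3$-cycle, an idea that we reuse.

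The closest work is Horan's. Building on Srivastava and Trick [ST96], and using universal algebra, he characterized the rules that voting trees implement [Hor12]. His later manuscript [Hor13] derives the guarantee $2/3$. (We quote that manuscript from memory, and no proof below depends on it.) The existence part of our Theorem 3.2 should be regarded as his, as should its easy consequence that score $(n-1)/2$ can be guaranteed. What we add to that theorem is an elementary construction with polynomially many matches. It uses the amendment procedure [SW84, Ban85] and a variant of Angluin's learning algorithm [Ang87].

Dinev and Weinberg [DW22] study how much a coalition gains by fixing matches. They do not consider the winner's score.

### 1.4 Roadmap

Section 2 sets up notation, and Section 3 describes what a tree can do in its first step. Section 4 proves the tight deterministic bound. Section 5 treats distributions over trees, and Section 6 lists open questions. Appendix A contains the explicit construction.

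## 2 Preliminaries

**Definition 2.1** (Tournament). A tournament $T$ on a set of $n$ teams specifies, for each two distinct teams, which one beats the other. We write $d_T(v)$ and $\ell_T(v)$ for the numbers of wins and losses of $v$, and set $\Delta(T)=\max_v d_T(v)$ and $\ell^*(T)=\min_v\ell_T(v)$. The restriction of $T$ to a set $B$ is $T[B]$.

We write $u\cdot v$ for the winner of the match between $u$ and $v$, with $u\cdot u=u$. Products are evaluated from left to right. We write $u\succeq v$ if $u\cdot v=u$.

**Definition 2.2** (Top Cycle). The top cycle of $T$ is the smallest nonempty set $C$ whose members beat all teams outside $C$. If $|C|=1$, its member is a *Condorcet winner*.

It is standard that $T[C]$ is strongly connected and that $C$ contains every team of maximum score.

**Definition 2.3** (Voting Tree). A voting tree $t$ is a finite rooted binary tree with leaves labeled by teams. Its winner $t(T)$ is the label of the root once each internal node is labeled with the product of its two children. The tree is *surjective* if every team labels a leaf.

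A surjective tree selects the Condorcet winner whenever there is one.

**Definition 2.4** (Schedule). A schedule is a list of matches in which each participant is a specified team or the winner of a specified earlier match. Unfolding its last match gives a voting tree.

**Definition 2.5** (Approximation Ratio). For $n\ge2$, let
$$\rho_n=\max_t\min_T\frac{d_T(t(T))}{\Delta(T)},\qquad \rho_n^{\rm rand}=\max_{\mathcal D}\min_T\frac{\mathbb E_{t\sim\mathcal D}[d_T(t(T))]}{\Delta(T)},$$
where $\mathcal D$ ranges over distributions on voting trees.

Our upper bounds hold for all trees, and our constructions use only surjective ones.

**Definition 2.6** (Sybil Set, Outline). A set $B$ is a *Sybil set* (also called a module) if each team outside $B$ beats all of $B$ or none of it. Suppose $T$ has no Condorcet winner. An *outline* of $T$ is a partition of its top cycle into at least two nonempty Sybil sets, called *classes*, together with the results between classes.

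By strong connectivity, each class beats some class and loses to some class. In particular, there are at least three classes.

## 3 Basic Properties of Voting Trees and Examples

We begin with the counterpart for trees of [DW22, Lemma 5.1]. It also underlies the impossibility results of [Mou86, FPS11].

**Lemma 3.1.** *Fix a partition of the teams into parts, and fix for each two parts which one beats the other. For every voting tree $t$ there are a part $B$ and a voting tree $t_B$ on $B$ such that $t(T)=t_B(T[B])$ for every $T$ consistent with these results.*

**Proof.** We use induction on $t$. The claim is clear for a leaf. If the two subtrees of the root give the same part, join their two trees under a new root. Otherwise keep the part that beats the other, together with its tree. ∎

Conversely, a tree can make arbitrary use of an outline.

**Theorem 3.2.** *One can assign an outline $\sigma(T)$ to each tournament $T$ on $\{1,\dots,n\}$ without a Condorcet winner so that the following holds. Let $F$ be any function that selects from each outline a team in one of its classes. Then some surjective voting tree $t$ satisfies $t(T)=F(\sigma(T))$ for all such $T$. If $F$ is computed by a polynomial-time algorithm, then a schedule for $t$ can be constructed in time polynomial in $n$.*

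**Proof.** See Appendix A. ∎

**Corollary 3.3** (First-step analysis). *For each outline $\sigma$, choose a voting tree $t_\sigma$ on one of its classes. Then some surjective voting tree $t$ satisfies $t(T)=t_{\sigma(T)}(T)$ whenever $T$ has no Condorcet winner. If the $t_\sigma$ are random, the same holds with a random $t$.*

**Proof.** Replacing a leaf $v$ by $v\cdot v$ changes nothing, so we may assume that all $t_\sigma$ are complete binary trees of the same depth. At each leaf position, substitute the tree from Theorem 3.2 for the function that sends $\sigma$ to the label of that position in $t_\sigma$. In the random case, draw all the $t_\sigma$ first. ∎

Call a tournament *balanced* if its scores differ by at most one. Balanced tournaments exist in every size. Two examples show the extremes.

1. Suppose $n\ge3$ and $T$ has no Sybil set of size between $2$ and $n-1$. Then its only outline is $T$ itself. A single tree therefore selects a team of maximum score on all such tournaments.
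2. A *cyclic triple* consists of three Sybil sets of size $n/3+O(1)$ that beat each other cyclically. A tree must choose among them blindly. Teams in a balanced class have score $n/2+O(1)$, while the best team in a transitive class has score $2n/3+O(1)$.

### 3.1 Recap: Upper Bounds from Cyclic Triples

The second example gives the following bounds.

**Theorem 3.4** ([FPS11]). *$\rho_n\le 3/4+O(1/n)$ and $\rho_n^{\rm rand}\le5/6+O(1/n)$.*

We will show that the first is tight and the second is not.

## 4 Main Result: $\lim_n\rho_n=3/4$

**Theorem 4.1.** *For every $n\ge2$ there is a surjective voting tree $t$ such that, for all $T$,*
$$d_T(t(T))\ge\max\Big\{\frac{n-1}{2},\ \frac34\Delta(T)\Big\}.$$
*A schedule for $t$ can be constructed in polynomial time. Moreover, $3/4\le\rho_n\le3/4+O(1/n)$.*

The proof has two parts:

- Upper bound: every tree has ratio at most $3/4+O(1/n)$ on some cyclic triple.
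- Lower bound: with the right first step, no tournament is worse.

### 4.1 Upper Bound

We repeat the argument of [FPS11] for completeness. Fix the three classes of a cyclic triple. By Lemma 3.1, a given tree always selects from the same class. Make that class balanced and the other two transitive. The winner then has score $n/2+O(1)$, while $\Delta(T)=2n/3+O(1)$.

### 4.2 Lower Bound

Section 4.2.1 reduces the problem to finding a *safe* class in each outline. Section 4.2.2 proves the inequalities that we need, and Section 4.2.3 uses them to find a safe class. Section 4.2.4 assembles the tree.

Fix an outline with top cycle $C$ of size $N$ and classes $B_1,\dots,B_m$ of sizes $n_1,\dots,n_m$. Let $I_j$ be the number of teams in $C\setminus B_j$ that beat $B_j$, and let $O_j$ be the number that lose to $B_j$. Thus $n_j+I_j+O_j=N$. Number the classes so that $I_1\le I_2\le\dots\le I_m$, and define
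$$L_j=I_j+\frac{n_j}2=\frac{N+I_j-O_j}{2},\qquad L=\min_jL_j .$$
A team of $B_j$ that wins at least half of its matches inside $B_j$ has at most $L_j-1/2$ losses in all. Fix a class with $L_j=L$ and call it the *default class*.

#### 4.2.1 The First-Step Analysis Framework

Call a team *good* in a tournament if it wins at least half of its matches and has at least $3/4$ of the maximum score. A team that is good in $T[C]$ is good in $T$. Indeed, passing to $T$ gives every member of $C$ the same number of additional wins and no additional losses.

Call a class $B_i$ *safe* if
$$L_i\le N/2\qquad\text{and}\qquad N-L_i\ge\tfrac34(N-I_j)\ \text{ for all }j\ne i .$$

**Lemma 4.2.** *If $B_i$ is safe and $v$ is good in $T[B_i]$, then $v$ is good in $T[C]$.*

**Proof.** The score of $v$ in $T[C]$ is at least $N-L_i-1/2\ge(N-1)/2$. Let $u$ have maximum score in $T[C]$. If $u\in B_i$, then
$$d_{T[C]}(v)=O_i+d_{T[B_i]}(v)\ge O_i+\tfrac34d_{T[B_i]}(u)\ge\tfrac34d_{T[C]}(u).$$
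If $u\in B_j$ with $j\neq i$, then
$$\tfrac34d_{T[C]}(u)\le\tfrac34(N-I_j-1)\le N-L_i-\tfrac34\le d_{T[C]}(v).\qquad∎$$

#### 4.2.2 Upper Bounds on $L$

**Lemma 4.3.** *Every outline satisfies:*

- *(a) $L\le N/2$;*
- *(b) $L\le O_j+I_j/2$ for every $j$;*
- *(c) $L\le I_2+I_1/2$.*

**Proof.** Let $U$ be a nonempty union of classes. For $B_i\subseteq U$, let $I_i^U$ be the number of teams of $U\setminus B_i$ that beat $B_i$. Counting the matches between classes gives
$$\sum_{B_i\subseteq U}n_i\Big(I_i^U+\frac{n_i}2\Big)=\frac{|U|^2}2 .$$
So some $B_i\subseteq U$ has $I_i^U+n_i/2\le|U|/2$. Taking $U=C$ proves (a).

For (b), let $U$ be the union of the classes that beat $B_j$, so that $|U|=I_j>0$. Outside $U$, a class in $U$ can lose only to the $O_j$ teams of $C\setminus B_j$ that $B_j$ beats. The class found above therefore has $L_i\le O_j+I_j/2$.

For (c), if $B_2$ beats $B_1$, then $n_2\le I_1$ and so $L_2\le I_2+I_1/2$. Otherwise $n_1\le I_2$, and so $L_1\le I_1+I_2/2\le I_2+I_1/2$. ∎

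#### 4.2.3 The Cases $I_1\ge N/3$ and $I_1<N/3$

**Lemma 4.4.** *In every outline, the default class or $B_1$ is safe.*

**Proof.**

**Case 1:** $I_1\ge N/3$. By Lemma 4.3(a), $N-L\ge N/2\ge\frac34(N-I_j)$ for all $j$. So the default class is safe.

**Case 2:** $I_1<N/3$. Suppose the default class is not safe. Since $L\le N/2$, we must have $N-L<\frac34(N-I_1)$, that is, $L>(N+3I_1)/4$. Parts (b) and (c) of Lemma 4.3 now give
$$\min\{O_1,I_2\}\ge L-\frac{I_1}2>\frac{N+I_1}4>I_1 .$$
In particular $L_1<N/2$. Furthermore, for every $j\ge2$,
$$N-L_1=\frac{N+O_1-I_1}2>\frac{10N-6I_1}{16}>\frac{9N-3I_1}{16}>\frac34(N-I_2)\ge\frac34(N-I_j).$$
The three strict inequalities use, in order, the bound on $O_1$, the assumption $N>3I_1$, and the bound on $I_2$. So $B_1$ is safe. ∎

#### 4.2.4 Proof of Theorem 4.1

Existence already follows by induction from Corollary 3.3 and Lemmas 4.2 and 4.4. We arrange the induction so that the schedule is also short.

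For an outline $\sigma$, let $B(\sigma)$ be a safe class, and let $q(\sigma)$ be a team in a class that $B(\sigma)$ beats. Both can be found in polynomial time. For each team $v$, let $F_v(\sigma)=v$ if $v\in B(\sigma)$, and $F_v(\sigma)=q(\sigma)$ otherwise. Let $t_v$ be the tree that Theorem 3.2 gives for $F_v$.

Let $\Phi_1$ be the tree $1\cdot2\cdots n$. Obtain $\Phi_{k+1}$ from $\Phi_k$ by replacing each leaf $v$ with $t_v$. All these trees are surjective. We claim that if the top cycle $C$ of $T$ has at most $k$ teams, then $\Phi_k(T)$ lies in $C$ and is good in $T[C]$.

The claim holds whenever $T$ has a Condorcet winner, and so it holds for $k=1$. Suppose that $1<|C|\le k+1$, and put $B=B(\sigma(T))$. Let $T'$ be a tournament on the same teams that agrees with $T$ on $B$, and in which $B$ beats all other teams.

The map $\varphi(v)=F_v(\sigma(T))$ sends the winner of $u,v$ in $T'$ to the winner of $\varphi(u),\varphi(v)$ in $T$. Hence
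$$\Phi_{k+1}(T)=\varphi(\Phi_k(T')).$$
The top cycle of $T'$ is that of $T[B]$, and it has at most $k$ teams. By induction, $\Phi_k(T')$ is good in that top cycle, and therefore in $T[B]$. It is fixed by $\varphi$, and Lemma 4.2 shows that it is good in $T[C]$. This proves the claim.

Take $t=\Phi_n$. Its schedule consists of $n-1$ layers, each containing the schedules of $t_1,\dots,t_n$, followed by $\Phi_1$. Together with Section 4.1, this proves the theorem. ∎

## 5 Randomized Voting Trees

### 5.1 Main Results on Randomized Voting Trees

**Theorem 5.1.** *For every $n\ge2$ there is a distribution over surjective voting trees such that $\mathbb E[d_T(t(T))]+1\ge\frac{25}{31}(\Delta(T)+1)$ for all $T$. Hence $\rho_n^{\rm rand}\ge25/31-O(1/n)$.*

The first step will now choose a class at random. Inside that class we need a tree that does very well when a very strong team is present, and never does badly. Call a tree *fair* if its winner wins at least half of its matches in every tournament.

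**Lemma 5.2.** *For all integers $n\ge1$ and $k\ge0$ there is a fair voting tree $t$ such that $\ell_T(t(T))\le k+\ell^*(T)/2$ whenever $\ell^*(T)\le k$.*

**Proof.** We use induction on $n$ and Corollary 3.3. The case $n=1$ is immediate, as are tournaments with a Condorcet winner. Given an outline, note that $I_1\le\ell^*(T)$.

**Case 1:** $I_1\le k<I_2$ and $I_1\le O_1$. Use the inductive tree on $B_1$ with parameter $k-I_1$. Since $L_1\le N/2$, the winner has at most $(N-1)/2$ losses. If $\ell^*(T)\le k$, then the best team lies in $B_1$, so $\ell^*(T[B_1])=\ell^*(T)-I_1\le k-I_1$. The number of losses of the winner is then at most
$$I_1+(k-I_1)+\ell^*(T[B_1])/2\le k+\ell^*(T)/2 .$$

**Case 2:** all other outlines. Use a fair tree on the default class. The winner has at most $L-1/2\le(N-1)/2$ losses. If $\ell^*(T)\le k$, then $I_1\le k$, so either $I_2\le k$ or $O_1<I_1\le k$. In both situations Lemma 4.3 gives $L\le k+I_1/2\le k+\ell^*(T)/2$. ∎

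Next we randomize $k$. For a tournament $T$ on $n$ teams, put
$$\mu_T(v)=1-\frac{2\ell_T(v)}n,\qquad \mu^*(T)=\max_v\mu_T(v)\le1 .$$
The winner of a fair tree has $\mu_T\ge0$. For $b\in[0,1]$, define
$$\Psi(b)=\frac13+\frac23\Big(1-\frac b2\Big)^3=1-b+\frac{b^2}2-\frac{b^3}{12}.$$

**Lemma 5.3.** *For every $n$ and every $b\in[0,1]$ there is a distribution over fair trees such that $b\,\mathbb E[\mu_T(t(T))]\ge\mu^*(T)-\Psi(b)$ for all $T$.*

**Proof.** For $b=0$ any fair tree works. For $b>0$, let
$$\theta(u)=\frac13+\frac23\Big(\frac{2-b}{2-u}\Big)^3\qquad(0\le u\le b).$$
This function increases from $\Psi(b)$ to $1$ and satisfies $(2-u)\theta'(u)=3\theta(u)-1$. Draw $u$ uniformly from $[0,b]$, and use the tree of Lemma 5.2 with $k=\lfloor n(1-\theta(u))/2\rfloor$.

If $\mu^*(T)\le\Psi(b)$, the claim follows from fairness. Otherwise $\mu^*(T)=\theta(r)$ for some $r\in(0,b]$. For $u\le r$ we have $\ell^*(T)\le k$, so the winner has $\mu_T\ge\theta(u)-(1-\theta(r))/2$. For $u>r$ it has $\mu_T\ge0$. Therefore
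$$b\,\mathbb E[\mu_T(t(T))]\ge J(r):=\int_0^r\theta(u)\,du-\frac{r(1-\theta(r))}2 .$$
Now $J(0)=0$ and $J'(r)=\frac12(3\theta(r)-1)+\frac r2\theta'(r)=\theta'(r)$. Thus $J(r)=\theta(r)-\theta(0)=\mu^*(T)-\Psi(b)$. ∎

For an outline as in Section 4.2, put
$$\omega_j=\frac{n_j}N,\qquad \delta_j=1-\frac{2L_j}N,\qquad s=\max_j\delta_j,\qquad \eta=\frac6{25}.$$
Lemma 4.3(a) gives $0\le s\le1$. For $v\in B_j$ we have
$$\mu_{T[C]}(v)=\delta_j+\omega_j\,\mu_{T[B_j]}(v).\tag{1}$$
The next lemma will bound the cost of not knowing which class contains the best team.

**Lemma 5.4.** *Every probability vector $\lambda$ on the classes satisfies $\sum_j\omega_j\lambda_j\Psi(\lambda_j)\le\eta(1+s)$.*

**Proof.** We first bound the class sizes. Let $o_j=O_j/N$. Lemma 4.3(b) gives $\omega_j-o_j\le s$, and $\delta_j\le s$ gives $\omega_j+2o_j\le1+s$. Also $\omega_j+o_j\le1$. Eliminating $o_j$ yields
$$\omega_j\le\tfrac13+s,\qquad\omega_j\le\tfrac12(1+s).\tag{2}$$
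If $B_i$ beats $B_j$, then $\omega_j\le o_i$, so $2(\omega_i+\omega_j)\le\omega_i+(\omega_i+2o_i)$. Hence any two distinct classes satisfy
$$\omega_i+\omega_j\le\tfrac23+s.\tag{3}$$

Let $G(b)=b\Psi(b)$. Since $G''(b)=-(1-b)(2-b)$ and $G'(1)=1/6$, the function $G$ is concave and increasing on $[0,1]$. For this proof only, renumber the classes so that $\lambda_1\ge\lambda_2\ge\cdots$, and put $g_j=G(\lambda_j)$. Then
$$g_1\le G(1)=\tfrac5{12}<2\eta,\qquad g_1+g_2+g_3\le3G(\tfrac13)=\tfrac{233}{324}<3\eta .$$
The concave function $H(b)=2G(b)+G(1-b)$ has $H(2/3)=307/324$ and $H'(2/3)=-1/54$. Its tangent at $2/3$ gives
$$2g_1+g_2\le H(\lambda_1)\le\tfrac{307}{324}+\tfrac23\cdot\tfrac1{54}=\tfrac{311}{324}<4\eta .$$

**Case 1:** $s\le1/3$. By (2) and (3),
$$\begin{aligned}\sum_j\omega_jg_j&\le g_3+(g_2-g_3)(\tfrac23+s)+(g_1-g_2)(\tfrac13+s)\\&=(1-3s)\frac{g_1+g_2+g_3}3+s(2g_1+g_2)\le\eta(1+s).\end{aligned}$$

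**Case 2:** $s>1/3$. By (2),
$$\sum_j\omega_jg_j\le g_2+(g_1-g_2)\frac{1+s}2=\frac{1-s}2(2g_1+g_2)+\frac{3s-1}2g_1\le\eta(1+s).\qquad∎$$

**Proof of Theorem 5.1.** By Corollary 3.3, it suffices to describe a random class and tree for each outline. Let $\lambda$ maximize
$$\sum_j\Big(\delta_j\lambda_j+\omega_j\int_0^{\lambda_j}\Psi(b)\,db\Big)$$
over all probability vectors. By first-order optimality, there is a number $\tau$ such that
$$\delta_j+\omega_j\Psi(\lambda_j)\le\tau\ \text{ for all }j,\quad\text{with equality if }\lambda_j>0.\tag{4}$$
We mix two options.

- With probability $1/(1+\eta)$, draw $i$ according to $\lambda$ and apply Lemma 5.3 to $B_i$ with $b=\lambda_i$.
- With probability $\eta/(1+\eta)$, use a fair tree on the default class.

Write $\mu^*=\mu^*(T[C])$, and suppose it is attained in $B_j$. Let $X$ be the expected value of $\mu_{T[C]}$ at the winner under the first option. Apply (1), using Lemma 5.3 in $B_j$ and fairness in the other classes, and then apply (4):
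$$\begin{aligned}X&\ge\sum_i\lambda_i\delta_i+\omega_j\big(\mu^*(T[B_j])-\Psi(\lambda_j)\big)\\&\ge\sum_i\lambda_i\delta_i+\mu^*-\tau\\&=\mu^*-\sum_i\omega_i\lambda_i\Psi(\lambda_i).\end{aligned}$$
By Lemma 5.4, $X\ge\mu^*-\eta(1+s)$. Under the second option the winner has $\mu_{T[C]}\ge s$. So the overall winner $v$ satisfies
$$1+\mathbb E[\mu_{T[C]}(v)]\ge\frac{(1+X)+\eta(1+s)}{1+\eta}\ge\frac{25}{31}(1+\mu^*).$$
Equivalently, $N-\mathbb E[\ell_T(v)]\ge\frac{25}{31}(N-\ell^*(T))$. This remains true when $N$ is replaced by $n\ge N$. Since $n-\ell_T(v)=d_T(v)+1$, the theorem follows. ∎

### 5.2 On a Counterexample to the Tightness of $5/6$

Cyclic triples with balanced or transitive classes are the worst case for a single tree, so one might expect the same for distributions. This is false. The strongest team can be hidden behind further choices that the tree must also make blindly.

**Theorem 5.5.** *$\rho_n^{\rm rand}\le220/267+O(1/n)$.*

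**Proof.** Write $n=54h+O(1)$ with $h$ a positive integer, and fix the classes of a cyclic triple. We draw $T$ at random as follows.

- A uniformly random class $Y_0$ is *special*. The other two are balanced.
- Split $Y_0$ into $\{p_1\},Y_1,Z_1$ with $|Y_1|=16h$, so that $|Z_1|=2h+O(1)$. Let $p_1$ beat $Y_1$, let $Y_1$ beat $Z_1$, and let $Z_1$ beat $p_1$.
- With probability $1/7$, make $Y_1$ balanced. Otherwise split it in the same pattern into $\{p_2\},Y_2,Z_2$, with $|Y_2|=15h$ and $|Z_2|=h-1$.
- In the latter case, make $Y_2$ balanced with probability $2/15$, and transitive otherwise.

The splits, and the matches inside $Z_1$ and $Z_2$, are fixed in advance. We omit additive $O(1)$ terms below.

The winner of any tree on $Y_2$ has at least $\frac2{15}\cdot\frac{15h}2=h$ expected losses inside $Y_2$.

Given that $Y_1$ is split, Lemma 3.1 shows that a tree on $Y_1$ commits to one of $\{p_2\},Y_2,Z_2$. These choices cost at least $h$, $h$ and $15h$ expected losses inside $Y_1$, respectively. Without the conditioning, a tree on $Y_1$ therefore incurs at least $\frac17\cdot8h+\frac67h=2h$ expected losses there.

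Similarly, a tree on the special class commits to one of $\{p_1\},Y_1,Z_1$. It incurs at least $2h$ expected losses inside $Y_0$.

Finally, a tree on all teams commits to one of the three classes, which is special with probability $1/3$. Hence every tree $t$ satisfies
$$\mathbb E[d_T(t(T))]\le36h-\tfrac23\cdot9h-\tfrac13\cdot2h=\tfrac{88}3h .$$

For comparison, take $p_1$ if $Y_1$ was made balanced, $p_2$ if $Y_2$ was made balanced, and the best team of $Y_2$ otherwise. This team has $\frac17\cdot2h+\frac67\cdot\frac2{15}h=\frac25h$ expected losses inside $Y_0$. So $\mathbb E[\Delta(T)]\ge\frac{178}5h$.

Averaging the guarantee of any distribution over this random $T$ bounds its ratio by $\frac{88}3\cdot\frac5{178}+O(1/n)=\frac{220}{267}+O(1/n)$. ∎

## 6 Conclusion and Future Work

A first-step analysis over classes of Sybils shows that the best constant fraction of the maximum score that one voting tree can guarantee is exactly $3/4$. The same analysis shows that distributions over trees do strictly better, although they cannot reach $5/6$.

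Two questions remain. The first is to find the exact randomized constant, for which our bounds differ by less than $0.018$. The second concerns size. Our schedule is short because it reuses the results of matches, and we do not know whether a single tree with polynomially many leaves can achieve a constant ratio.

## A Omitted Proofs

This appendix proves Theorem 3.2. The schedule that we describe depends only on $n$ and $F$. To analyze it, fix a tournament $T$ on $\{1,\dots,n\}$ with top cycle $C$ and no Condorcet winner.

A *register* is a team or a match of the schedule, and we identify it with its value under $T$. A *walk* is a sequence of teams in which consecutive entries satisfy $w_1\preceq w_2\preceq\dots\preceq w_r$. For every walk and every team $g$,
$$g\cdot w_1\cdots w_r=\begin{cases}g&\text{if $g$ beats every $w_j$,}\\w_r&\text{otherwise.}\end{cases}\tag{5}$$
Indeed, at the first $j$ with $w_j\succeq g$, the running product becomes $w_j$, and from then on it follows the walk.

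### A.1 Finding a 3-cycle

Let $c_1=1$ and $c_j=j\cdot c_1\cdots c_{j-1}$. This is the amendment procedure. By induction and (5), $c_j=j$ if $j$ beats all of $c_1,\dots,c_{j-1}$, and $c_j=c_{j-1}$ otherwise. Consequently $c_l\preceq c_j$ whenever $l\le j$. Put $x=c_n$.

Let $D_j$ be the set of teams that beat all of $c_j,\dots,c_n$. These sets increase with $j$. We have $D_1=\emptyset$, because each team $j$ either equals $c_j$ or fails to beat an earlier $c_l$. We have $D_n\ne\emptyset$, because $x$ is not a Condorcet winner.

Let $i<n$ be the largest index with $D_i=\emptyset$. This index depends on $T$ and appears only in the analysis. The team $c_i$ beats every $q\in D_{i+1}$. Indeed, $q$ does not beat $c_i$, and $q\ne c_i$ because $q$ beats $x$ while $x\succeq c_i$.

Define
$$p_j=\prod_{v=1}^n(v\cdot c_j\cdots c_n),\qquad Y(q)=\prod_{j=1}^n(c_j\cdot q).$$
By (5), the factors of $p_j$ are the members of $D_j$ and copies of $x$. So $p_j=x$ for $j\le i$, and $p_j\in D_j$ for $j>i$.

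Clearly $Y(x)=x$. If $q\in D_{i+1}$, then each factor of $Y(q)$ is $q$ or some $c_j$ with $j\le i$, and $c_i$ is among the factors. So in this case $Y(q)=c_i$.

We now extract the first $p_j$ that differs from $x$. Let $z_1=x$, and for $2\le j\le n$ let
$$z_j=z_{j-1}\cdot\Big(p_j\cdot\big(c_1\cdot Y(z_{j-1})\big)\cdots\big(c_n\cdot Y(z_{j-1})\big)\Big).$$
If $z_{j-1}=x$, then every factor $c_l\cdot Y(z_{j-1})$ equals $x$, so $z_j=p_j$. If $z_{j-1}\in D_{i+1}$, then these factors form the walk $(c_{\max(l,i)})_{l}$. Since $D_i=\emptyset$, the large parenthesis then equals $x$ by (5), so $z_j=z_{j-1}$. It follows that $z:=z_n=p_{i+1}\in D_{i+1}$.

Put $y=Y(z)=c_i$. Then $y$ beats $z$ and $z$ beats $x$. In particular $y\ne x$, so $x$ beats $y$. Thus $x,y,z$ form a $3$-cycle.

Let $a_j=c_j\cdot y$. For $j\le i$ we have $a_j=y$. For $j>i$, the team $a_j=c_j$ loses to $z$, so it differs from $y$ and beats $y$. Call a sequence a *walk from $y$* if it is a walk when preceded by $y$. The sequence
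$$R=(a_1,\dots,a_n,z,y)$$
is a walk from $y$, and no team beats all its entries. By (5),
$$g\cdot a_1\cdots a_n\cdot z\cdot y=y\quad\text{for every team }g.\tag{6}$$
A product with a factor in $C$ lies in $C$, so (6) also shows that $y\in C$.

### A.2 Bits

A *bit* is a register whose value is $x$ (true) or $y$ (false). The product of two bits is their OR. The expression $\neg g:=g\cdot z\cdot x\cdot y$ exchanges $x$ and $y$. We can therefore simulate Boolean circuits with a constant number of matches per gate.

We also need to turn an arbitrary register into a bit. Let $b_j=a_j\cdot(\neg a_j)$. For $j\le i$ this equals $x$. For $j>i$ we have $\neg a_j=y$, so $b_j=c_j$. Define
$$\pi(g)=g\cdot b_1\cdots b_n\cdot y .$$
If $g\in D_{i+1}$, then $g$ survives all the $b_j$ and loses to $y$, so $\pi(g)=y$. Otherwise $g\cdot b_1\cdots b_i\in\{g,x\}$ lies outside $D_{i+1}$, and (5) gives $\pi(g)=x\cdot y=x$. Hence $\pi(g)$ is always a bit, and $\pi(y)\ne\pi(z)$.

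### A.3 Selecting teams with bits

For a bit $\beta$, let $[\beta:f,g]$ denote $f$ if $\beta$ is true and $g$ otherwise.

**Lemma A.1.** *Given registers holding a bit $\beta$ and two walks $(f_1,\dots,f_r)$ and $(g_1,\dots,g_r)$ from $y$, we can compute all the values $[\beta:f_j,g_j]$ with $O(r(n+r))$ matches.*

**Proof.** For a register $f$ and a walk $W$ from $y$, let $\mathrm{Row}_\beta(f,W)$ be the list of values $[\beta:f,w]$, where $w$ runs over the entries of $R$ and $W$.

Suppose we have this row and a register $f'\succeq f$. Multiply $f'$ successively by $[\beta:f,w]$, as $w$ runs through $R$, then $R$ again, and then $W$. If $\beta$ is true, the running product stays $f'$. If $\beta$ is false, it equals $y$ after the first copy of $R$ by (6), and thereafter it equals the current $w$. So the partial products over the second copy of $R$ and over $W$ form $\mathrm{Row}_\beta(f',W)$. Call this operation an *extension*.

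The row $\mathrm{Row}_\beta(y,\emptyset)$ is available directly:
$$[\beta:y,y]=y,\qquad[\beta:y,z]=(\neg\beta)\cdot z,\qquad[\beta:y,a_j]=a_j\cdot(\beta\cdot z)\cdot y .$$
The same formulas give $\mathrm{Row}_{\neg\beta}(y,\emptyset)$. Extending the latter row along $W=(g_1,\dots,g_r)$ produces $[\neg\beta:g_j,y]=[\beta:y,g_j]$ for every $j$. We now have $\mathrm{Row}_\beta(y,W)$. Extending it along $f_1,\dots,f_r$ produces every $[\beta:f_j,g_j]$. We used $2r$ extensions, each with $O(n+r)$ matches. ∎

For a word $u=v_1\dots v_r$ over the alphabet $\{1,\dots,n\}$, write $g\cdot u$ for $g\cdot v_1\cdots v_r$, and put $\langle u\rangle=y\cdot u$. This team always lies in $C$.

**Lemma A.2.** *Given bits that encode a word $u$ of length at most $r$, we can compute $\langle u\rangle$ with a number of matches polynomial in $n$ and $r$.*

**Proof.** Pad $u$ with blanks to length $r$, and build the walk of its partial products one entry at a time. If the current walk ends at $f$ (initially $f=y$), there are $n+1$ candidates for the next walk: append $f\cdot v$ for some team $v$, or append $f$ for a blank. Each candidate is a walk from $y$. The bits of the next letter select the correct one through $n$ applications of Lemma A.1. ∎

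### A.4 Learning an outline

**Lemma A.3.** *There is a deterministic polynomial-time algorithm that, given $n$ and oracle access to $u\mapsto\pi(\langle u\rangle)$, outputs an outline of $T$ and, for each $v\in C$, a word $u_v$ with $\langle u_v\rangle=v$.*

**Proof.** We adapt the observation tables of [Ang87]. The algorithm keeps a prefix-closed set $A$ of words, initially all words of length at most two. It also keeps a set $E$ of words, initially containing only the empty word.

For $f,f'\in C$, write $f\sim f'$ if $\pi(f\cdot e)=\pi(f'\cdot e)$ for all $e\in E$. Given words for $f$ and $f'$, the oracle decides this relation. Let
$$S_k=\{\langle au\rangle:\ a\in A,\ |u|\le k\}.$$
Then $S_{k+1}$ consists of $S_k$ and all teams that beat a member of $S_k$. The set $S_0$ contains $y$ and $z=y\cdot x\cdot z$, and $y\not\sim z$.

The algorithm applies the following rules for as long as possible.

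1. If $\langle av\rangle$ is equivalent to no member of $S_0$, for some $a\in A$ and some team $v$, add $av$ to $A$.
2. If $f\sim f'$ lie in $S_2$ but $\pi(f\cdot v\cdot e)\ne\pi(f'\cdot v\cdot e)$, for some team $v$ and some $e\in E$, add $ve$ to $E$.

Rule 1 increases the number of equivalence classes that meet $S_0$. Rule 2 increases the total number of classes. Neither number ever decreases, so each rule is applied at most $n$ times. All words therefore have length $O(n)$, and the running time is polynomial.

At termination, each member of $S_1$ is equivalent to a member of $S_0$, and
$$f,f'\in S_2,\ f\sim f'\quad\Longrightarrow\quad f\cdot v\sim f'\cdot v\ \text{ for every team }v.\tag{7}$$

*The whole top cycle has been reached.* Suppose that $q\in S_2\setminus S_1$. Then $q$ beats some $f\in S_1$ and loses to every member of $S_0$. Choose $g\in S_0$ with $g\sim f$. By (7), $q=f\cdot q\sim g\cdot q=g$.

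Next, suppose that $g',g''\in S_0$ satisfy $g'\sim q$ and $g'\succeq g''$. Then (7) gives $g''=q\cdot g''\sim g'\cdot g''=g'$, so $g''\sim q$ as well. Equivalence to $q$ thus passes from $g$, through the prefixes of its word in $A$, down to $y$. It then passes from $y$ to $z$, which contradicts $y\not\sim z$.

Hence $S_2=S_1$, which means that $S_1$ beats all teams outside it. Since $S_1\subseteq C$, we conclude that $S_1=C$.

*The classes are Sybil sets.* Suppose $f\sim f'$, and let $v\in C$ be a team in another class that beats $f$. By (7), $f'\cdot v\sim f\cdot v=v$. So $f'\cdot v\ne f'$, and $v$ beats $f'$ too. Teams outside $C$ lose to both. There are at least two classes because $y\not\sim z$.

*The output can be computed.* If $v\notin C$, then $f\cdot v=f$ for all $f\in S_1$. If $v\in C$, then its class beats another class, so $f\cdot v\not\sim f$ for some $f\in S_1$. The algorithm can therefore recognize the members of $C$. For such an $f$ we have $f\cdot v=v$, so appending $v$ to a word for $f$ gives $u_v$. The words $u_v$ determine the partition. Finally, for $v,v'$ in different classes, $v$ beats $v'$ exactly when $\langle u_vv'\rangle\sim\langle u_v\rangle$. ∎

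### A.5 Proof of Theorem 3.2

Let $\sigma(T)$ be the outline returned by Lemma A.3. Run that algorithm, evaluate $F$, and output the word $u_{F(\sigma(T))}$. This computation is performed by a Boolean circuit with oracle gates that depends only on $n$ and $F$. If $F$ runs in polynomial time, the circuit can be constructed in polynomial time.

Simulate the Boolean gates as in Section A.2, and simulate each oracle gate by Lemma A.2 followed by $\pi$. One last application of Lemma A.2 turns the output word into a register with value $F(\sigma(T))$. The resulting tree contains the tree for $y$, which contains every team as a leaf, so it is surjective. ∎
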